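\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\oE}{\overline{E}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Cyclic group rings and Tesler matrices]{The integral group ring of a cyclic group\\ and the zeta function of its ideals}
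\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Solomon zeta function of the integral group ring of every finite cyclic group. Equivalently, we count the sublattices of $\ZZ^N$ of each index which are invariant under the cyclic shift. For the group of order $p^n$ the answer is a sum over Tesler matrices with hook sums $1,\,p-1,\,\ldots,\,p^n-p^{n-1}$. Formulas were previously known for $n\le 3$. Ours also records how many generators each ideal requires locally.

The proof shows that, for a class of monogenic orders which includes wildly ramified ones, the zeta function is determined by a Newton polygon and the size of the residue field. We also express the zeta function of $C_p\times C_p$ through Tesler matrices, and so obtain a closed formula for every abelian group whose Sylow subgroups are cyclic or of order $p^2$.
\end{abstract}

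\maketitle

\section{Overview}

Let $G$ be a finite group. The left ideals of finite index in its integral group ring are counted by the {\em Solomon zeta function} \cite{Sol},
\[\zeta_{\ZZ G}(s)=\sum_{J\subset \ZZ G}|\ZZ G/J|^{-s}.\]
It has an Euler product, and differs from the zeta function of a maximal order by one polynomial in $p^{-s}$ for each prime $p$ dividing $|G|$ \cite{Sol,BR}. The problem is to find these polynomials.

This has remained open even for cyclic groups, where $\zeta_{\ZZ G}$ counts the shift-invariant sublattices of $\ZZ^{|G|}$. Solomon treated the group $C_p$ in 1977, Reiner \cite{Rei} treated $C_{p^2}$ in 1980, and Wittmann \cite{Wit} reached $C_{p^3}$ in 2004. Lynch \cite{Lyn} recently expressed the polynomial of an arbitrary order as a sum over submodules of a finite module, and evaluated this sum for all lattices over $\ZZ_p[C_p]$. We know of no earlier evaluation for $C_{p^n}$ with $n\ge4$. Here we give one for all $p$ and $n$.

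Let $O$ be a complete discrete valuation ring with residue field $k=\FF_q$, and let $R$ be a commutative local $O$-order with the same residue field. We write $r_R(J)$ for the minimal number of generators of an $R$-module $J$, and put
\[Z_R(t,u)=\sum_{J\subset R}t^{\len R/J}\,(u;q)_{r_R(J)},\qquad (u;q)_r=\prod_{i=0}^{r-1}(1-uq^i),\]
the sum running over the ideals of finite index. Thus $\zeta_R(s)=Z_R(q^{-s},0)$. The variable $u$ gives the refinement by number of generators which is used for plane curve singularities in \cite{ORS}.

Let $a=(a_1,\ldots,a_b)$ be a sequence of positive integers. A {\em Tesler matrix} with hook sums $a$ is an upper triangular $b\times b$ matrix $K=(k_{ij})$ of nonnegative integers such that
\[\sum_{j\ge i}k_{ij}-\sum_{j<i}k_{ji}=a_i\qquad(1\le i\le b).\]
There are finitely many of them. Set $x=t$ and $y=1/(qt)$, and define $\omega_m$ by
\[\omega(w)=\sum_{m\ge0}\omega_mw^m=\frac{(1-w)(1-xyw)}{(1-xw)(1-yw)}.\]
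Explicitly, $\omega_0=1$ and $\omega_m=-(1-x)(1-y)(x^{m-1}+x^{m-2}y+\cdots+y^{m-1})$ for $m>0$. Summing over the Tesler matrices with hook sums $a$, we define
\begin{equation}\label{eq:tesler}
T_a(q,t,u)=(qt)^{\sum_i(b-i)a_i}\sum_K(1-u)^{\#\{i\,|\,k_{ii}>0\}}\prod_{i<j}\omega_{k_{ij}}.
\end{equation}
This does not depend on $a_b$, since $k_{bb}$ is always positive. Sums of this shape were introduced by Haglund \cite{Hag} in the study of diagonal coinvariants; see also \cite{GHX,GN}.

\begin{theorem}\label{thm:cyclic}
Let $O$ be the unramified extension of $\ZZ_p$ with residue field $\FF_q$. For every prime $p$ and every $n\ge1$,
\[Z_{O[C_{p^n}]}(t,u)=\frac{T_{a}(q,t,u)}{(1-t)^{n+1}},\qquad a=a(p^n):=(1,\ p-1,\ p^2-p,\ \ldots,\ p^n-p^{n-1}).\]
\end{theorem}

If $G$ is abelian with Sylow subgroup $G_p$, then $\ZZ_pG$ is a product of rings $O[G_p]$ with $O$ unramified. There is one for each orbit of the $p$th power map on the characters of $G/G_p$, and an orbit of size $f$ has $q=p^f$. The denominator in Theorem \ref{thm:cyclic} is the contribution of the maximal order. So the Euler product gives:

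\begin{corollary}
Let $f(p,d)$ be the order of $p$ modulo $d$, and let $\phi$ be Euler's function. For every $N$,
\[\zeta_{\ZZ C_N}(s)=\prod_{d\mid N}\zeta_{\QQ(\mu_d)}(s)\ \prod_{p^n\| N}\ \prod_{d\mid N/p^n}
T_{a(p^n)}\big(p^{f(p,d)},\,p^{-f(p,d)s},\,0\big)^{\phi(d)/f(p,d)}.\]
\end{corollary}

The group ring of $C_p\times C_p$ has embedding dimension three. Its zeta function is nevertheless determined by a Tesler sum, and here the variable $u$ is needed.

\begin{theorem}\label{thm:pp}
Let $O$ be as in Theorem \ref{thm:cyclic}. Put $Z(t,u)=T_{(1,\ldots,1)}(q,t,u)/(1-t)^{p+1}$, where there are $p+1$ hook sums, and let
\[Z_0=Z(t,0),\qquad Z_1=-\frac{\partial Z}{\partial u}(t,0),\qquad \Pi=\frac{Z(t,q^{-1})}{1-q^{-1}}.\]
Then
\[Z_{O[C_p\times C_p]}(t,0)=\frac{(1-2t+qt^2)\,Z_1+t\,(Z_0-q\Pi)}{1-t}.\]
\end{theorem}

Together, Theorems \ref{thm:cyclic} and \ref{thm:pp} give $\zeta_{\ZZ G}$ for each abelian $G$ whose Sylow subgroups are cyclic or of order $p^2$. The groups $C_p\times C_p$ were studied earlier by Takegahara \cite{Tak}. We have not compared Theorem \ref{thm:pp} with his results, and claim as new only the closed form above.

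\vspace{2mm}

Both theorems come from two statements about monogenic orders, in which $O$ may have any characteristic.

\begin{definition}\label{def:type}
Let $R=O[Y]/(f_1\cdots f_b)$, where $f_i$ is monic and irreducible of degree $e_i$, and $f_i(0)$ has finite valuation $d_i>0$ prime to $e_i$. Suppose that whenever $i\ne j$ and $d_i/e_i=d_j/e_j$, we have $e_i=e_j=1$ and $f_i(0)-f_j(0)$ has valuation exactly $d_i$. Then we call $R$ nondegenerate of type $\tau=((e_1,d_1),\ldots,(e_b,d_b))$.
\end{definition}

\begin{theorem}\label{thm:newton}
For each type $\tau$ there is an element $P_\tau$ of the ring $\ZZ[q^{\pm1},(q-1)^{-1},t^{\pm1},u]$, with $q$ an indeterminate, such that
\[(1-t)^bZ_R(t,u)=P_\tau(q,t,u)\]
for every $O$ and every nondegenerate $O$-order $R$ of type $\tau$.
\end{theorem}

\begin{theorem}\label{thm:split}
If $\tau=((1,a_1),\ldots,(1,a_b))$ with $a_1\le\cdots\le a_b$, then $P_\tau=T_a$.
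\end{theorem}

The ring $\ZZ_p[C_{p^n}]$ is far from split, so Theorem \ref{thm:split} does not apply to it directly. But Theorem \ref{thm:newton} lets us replace $p$ by a variable. We then have a plane curve over a finite field, and after a change of coordinates this curve is split.

Writing zeta functions of orders as integrals is a method of Bushnell and Reiner \cite{BR}. Yun \cite{Yun} related these functions to orbital integrals, and the weighted lattice sums below are of the kind which occur in the trace formula of Jacquet and Zagier \cite{JZ}. The Iwahori--Hecke algebra has been used to show that lattice counts are independent of the field by Kivinen and Tsai \cite{KT}, for tamely ramified orbital integrals, and by Oblomkov \cite{O1}, for plane branches over finite fields. In \cite{O2} Oblomkov counts by colength the submodules of the normalization of such a branch. The ideals of the ring itself are not treated there. In Section \ref{sec:newton} we use the stratification by leading exponents from \cite{Pi,ORS}, together with an observation about translated staircases from \cite{ORS}.

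\subsection*{Conventions}
We write $F$ for the fraction field of $O$ and $\varpi$ for a uniformizer. A lattice is a full $O$-lattice in an $F$-vector space, and
\[[L:L']=\len L/(L\cap L')-\len L'/(L\cap L').\]
For a finite $O$-module $Q$ we put $r(Q)=\dim_kQ/\varpi Q$. Integrals over compact groups and double cosets use the invariant probability measure unless we say otherwise. Where convergence matters we take $t$ and $u$ real with $q^{-1}<t<1$, so that $0<x,y<1$.

\section{Ideals and lattices}\label{sec:lattices}

In this section we replace the sum over ideals by a sum over all lattices stable under a linear operator. Let $R$ be nondegenerate of type $\tau$, let $\gamma\in R$ be the image of $Y$, and write $V=R\otimes F=\prod F_i$. The field $F_i$ is totally ramified over $F$, and $\gamma$ has normalized valuation $d_i$ in it. Let $\tR$ be the product of the valuation rings of the $F_i$. The ring $O[Y]/(f_i)$ has value semigroup $\langle e_i,d_i\rangle$. Adding the valuations of the resultants of the $f_i$, we find that
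\begin{equation}\label{eq:delta}
\delta:=[\tR:R]=\sum_i\frac{(e_i-1)(d_i-1)}2+\sum_{i<j}\min(e_id_j,e_jd_i)
\end{equation}
depends only on $\tau$. For $v\in V^\times$ let $\ord v=[\tR:v\tR]$. We fix uniformizers $\pi_i$ of the $F_i$ and write $\pi^m=(\pi_1^{m_1},\ldots,\pi_b^{m_b})$.

\subsection{Duality}
For two lattices in $V$, put $\psi(L,L')=(u;q)_{r(L/L')}$ if $L'\subset L$, and $\psi(L,L')=0$ otherwise. Then $\psi(L,\gamma L)$ vanishes unless $L$ is an $R$-module, in which case it equals $(u;q)_{r_R(L)}$.

Let $\theta:V\to F$ be the functional which extracts the coefficient of the highest power in the basis $1,\gamma,\gamma^2,\ldots$ of $V$. For the form $\theta(vv')$, the lattice $R$ is self-dual and $\gamma$ is self-adjoint. So $J\mapsto J^\vee$ matches the ideals of $R$ with the $R$-lattices containing $1$. The matrices of $\gamma$ on $J$ and $J^\vee$ are transposes of each other, and so have the same corank modulo $\varpi$. Hence
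\begin{equation}\label{eq:dual}
r_R(J)=r_R(J^\vee),\qquad Z_R(t,u)=\sum_{L\ni1}t^{[L:R]}\,\psi(L,\gamma L).
\end{equation}

\subsection{Rationality and averaging}
Put $\ell_+(L)=\len L/(L\cap\tR)$ and $\ell_-(L)=\len\tR/(L\cap\tR)$. Regarding $x$ and $y$ for the moment as independent, we define
\[C(x,y)=\sum_Lx^{\ell_+(L)}y^{\ell_-(L)}\,\psi(L,\gamma L).\]

\begin{lemma}\label{lem:rational}
The series $C$ converges absolutely for $|x|,|y|<1$. Its product with $(1-x)^b(1-y)^b$ is a polynomial whose degree is bounded in terms of $\tau$.
\end{lemma}

\begin{proof}
Each $R$-lattice is uniquely of the form $\pi^mL$ with $m\in\ZZ^b$ and $\tR L=\tR$. Since $\varpi^\delta\tR\subset R$, such an $L$ lies between $\varpi^\delta\tR$ and $\tR$. There are finitely many of these, and we fix one. The value of $\psi$ does not depend on $m$, while
\[\ell_+(\pi^mL)=\len L/(L\cap\pi^{-m}\tR),\qquad \ell_+(\pi^mL)-\ell_-(\pi^mL)=[L:\tR]-\sum m_i.\]
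If $m_i\ge0$, then raising $m_i$ by one fixes $\ell_+$ and raises $\ell_-$ by one. If $m_i\le-e_i\delta$, then lowering $m_i$ by one raises $\ell_+$ by one and fixes $\ell_-$. So in each coordinate the sum over $m$ consists of a bounded range and two geometric tails, with ratios $y$ and $x$.
\end{proof}

From now on $x=t$ and $y=1/(qt)$ again. The volume of $L\cap\tR$ in $\tR$ is $q^{-\ell_-(L)}$, so
\begin{equation}\label{eq:weight}
x^{\ell_+(L)}y^{\ell_-(L)}=t^{[L:\tR]}\int_{\tR}\mathbf 1_L(v)\,dv.
\end{equation}
We also put
\[\kappa=\int_{\tR}t^{-\ord v}\,dv=\left(\frac{1-q^{-1}}{1-y}\right)^b.\]

\begin{proposition}\label{prop:average}
$C(x,y)=\kappa\,t^{-\delta}Z_R(t,u)$.
\end{proposition}

\begin{proof}
Multiplication by $v\in V^\times$ commutes with $\gamma$. So (\ref{eq:dual}) gives
\[\sum_{L\ni v}t^{[L:\tR]}\psi(L,\gamma L)=t^{-\delta-\ord v}Z_R(t,u).\]
Integrate over $v\in\tR$ and use (\ref{eq:weight}). Lemma \ref{lem:rational} justifies exchanging the sum and the integral.
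\end{proof}

\section{Newton polygons}\label{sec:newton}

In this section we prove Theorem \ref{thm:newton}. We divide the lattices into strata on which $\ell_\pm$ are constant, and show that the contribution of a stratum to $C$ is unchanged when $\gamma$ is replaced by a random element of an Iwahori double coset.

\subsection{Monomials, strata, and filtrations}
Choose elements $v_{i,m}\in F_i$ of normalized valuation $m$, for $m\in\ZZ$, with $v_{i,m+e_i}=\varpi v_{i,m}$. We call them monomials. Those with $0\le m<e_i$ form a basis of $V$. Choose real numbers $0\le\epsilon_i<1/e_i$, depending only on $\tau$, so that the weights $\nu(v_{i,m})=m/e_i+\epsilon_i$ are all distinct. Extend $\nu$ to $V$ by taking the least weight of a monomial which occurs. Then $\tR=\{\nu\ge0\}$.

The group $\iI\subset\GL_F(V)$ preserving $\nu$ is an Iwahori subgroup. A {\em stratum} is an $\iI$-orbit of lattices. It is finite, and contains exactly one lattice spanned by monomials. As $\iI$ fixes $\tR$, the functions $\ell_\pm$ are constant on strata.

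An {\em elementary map} is an $F$-linear map which sends one monomial $v_{j,l}$ to a monomial $v_{i,m}$ and kills the monomials not proportional to $v_{j,l}$. Its degree is $\nu(v_{i,m})-\nu(v_{j,l})$. For $r>0$, let $\iI_r$ (respectively $\iI_{r+}$) consist of the elements $1+\xi$ with $\xi$ an $O$-linear combination of elementary maps of degree $\ge r$ (respectively $>r$). Define $\iI^+=\iI_{0+}$ in the same way. These are normal subgroups of $\iI$, and $\iI=\mathcal T\iI^+$, where $\mathcal T$ is the group of diagonal matrices with unit entries. The quotient $\iI_r/\iI_{r+}$ is the $k$-vector space on the elementary maps of degree $r$, and $\iI^+$ acts trivially on it by conjugation. It is nonzero for only a discrete set of $r$.

Let $\mathcal W$ be the group of linear maps which permute the monomials, and let $\sigma_\tau\in\mathcal W$ send $v_{i,m}$ to $v_{i,m+d_i}$. Then $\gamma\in\iI\sigma_\tau$.

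\subsection{Averaging over a double coset}

\begin{proposition}\label{prop:constant}
Let $\Sigma$ be a stratum and $\Lambda$ its monomial lattice. Then
\[\sum_{L\in\Sigma}\psi(L,\gamma L)=|\Sigma|\int_{\iI\sigma_\tau\iI}\psi(\Lambda,g\Lambda)\,dg.\]
\end{proposition}

\begin{proof}
Since $\mathcal T$ fixes $\Lambda$, the group $\iI^+$ is transitive on $\Sigma$. Put
\[c(g)=\sum_{L\in\Sigma}\psi(L,gL)=|\Sigma|\int_{\iI^+}\psi(\Lambda,j^{-1}gj\Lambda)\,dj.\]
This function is invariant under conjugation by $\iI$. We claim that it is constant on $\xX=\iI^+\gamma\iI^+$. It suffices to prove, for all $r>0$, that
\begin{equation}\label{eq:inv}
c(hg)=c(g)\quad\text{for all }g\in\xX
\end{equation}
whenever $h\in\iI_r$. For large $r$ this is clear, because $\iI_r$ fixes every lattice in $\Sigma$. We proceed by descending induction, and assume (\ref{eq:inv}) for $h\in\iI_{r+}$. The elements $h\in\iI_r$ which satisfy (\ref{eq:inv}) form a subgroup $H\supset\iI_{r+}$. Each element of $\xX$ is $\iI^+$-conjugate to an element of $\iI^+\gamma$, and $\iI^+$ centralizes $\iI_r/\iI_{r+}$. So membership in $H$ may be tested on $g\in\iI^+\gamma$. We have two sources of elements of $H$.

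(i) {\em If $\eta$ and $\eta'=\gamma\eta\gamma^{-1}$ both lie in $\iI_r$, then $\eta^{-1}\eta'\in H$.} Indeed, for $j\in\iI^+$,
\[c(j\gamma)=c(\eta^{-1}j\gamma\eta)=c(\eta^{-1}j\eta'\gamma)=c(\eta^{-1}\eta'j\gamma).\]

(ii) {\em If $h\in\iI_r$ fixes $\Lambda$, then $h\in H$.} By the inductive hypothesis,
\[c(hg)=|\Sigma|\int_{\iI^+}\int_{\iI_{r+}}\psi(\Lambda,j^{-1}\eta hgj\Lambda)\,d\eta\,dj.\]
For fixed $j$ we have $j^{-1}\eta hj=h\eta''$, with $\eta''$ uniformly distributed in $\iI_{r+}$. The factor $h$ on the left may be dropped, since $\psi(\Lambda,hL)=\psi(h^{-1}\Lambda,L)=\psi(\Lambda,L)$. What remains is the same expression for $c(g)$.

Now let $\xi$ be an elementary map of degree $r$, sending $v_{j,l}$ to $v_{i,m}$. We show that $H$ contains $1+O\xi$. Up to terms of higher degree, $\gamma\xi\gamma^{-1}$ is a unit times the elementary map $v_{j,l+d_j}\mapsto v_{i,m+d_i}$, whose degree is $r+d_i/e_i-d_j/e_j$.

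If $d_i/e_i>d_j/e_j$, apply (i) with $\eta\in1+O\xi$; then $\eta'\in\iI_{r+}$. If $d_i/e_i<d_j/e_j$, apply (i) with $\eta'\in1+O\xi$; then $\eta\in\iI_{r+}$. If $i\ne j$ and the slopes agree, then $F_i=F_j=F$, and $\gamma\xi\gamma^{-1}-\xi$ is a unit times $\xi$ by Definition \ref{def:type}. So (i) applies again.

There remains the case $i=j$. Here $s=re_i$ is a positive integer, and the maps in question are $\xi_l:v_{i,l}\mapsto v_{i,l+s}$, for $l\in\ZZ/e_i$. By (i), if $H$ contains $1+O\xi_l$ then it contains $1+O\xi_{l+d_i}$. Since $d_i$ is prime to $e_i$, it is enough to treat one value of $l$. For this we compare the staircase of $\Lambda$ with its translate, as in \cite[\S3.2]{ORS}. Let $m_l$ be the least $m\equiv l\pmod{e_i}$ with $v_{i,m}\in\Lambda$. We have $\sum_l(m_l+s-m_{l+s})=e_is>0$, so $m_l+s\ge m_{l+s}$ for some $l$. For that $l$ the elements of $1+O\xi_l$ fix $\Lambda$, and (ii) applies. Thus $H=\iI_r$, which proves the claim.

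As $\xX$ is stable under conjugation by $\iI^+$, we get $c(\gamma)=|\Sigma|\int_{\xX}\psi(\Lambda,g\Lambda)\,dg$. The integrand is invariant under left multiplication by $\mathcal T$. Since $\sigma_\tau$ normalizes $\mathcal T$, the set $\iI\sigma_\tau\iI=\mathcal T\xX$ is a finite disjoint union of such translates of $\xX$. The proposition follows.
\end{proof}

\subsection{Independence of the base ring}
For $\sigma\in\mathcal W$ let $\mu_\sigma$ be the invariant probability measure on $\iI\sigma\iI$. We recall the following from Iwahori and Matsumoto \cite{IM}. These double cosets partition $\GL_F(V)$. The $\mu_\sigma$ span an algebra under convolution, in which each of them is invertible. The structure constants are Laurent polynomials in $q$, with integer coefficients which do not depend on $O$. Likewise the size of a stratum is a power of $q$ whose exponent is determined by the set of monomials in its monomial lattice.

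\begin{proof}[Proof of Theorem \ref{thm:newton}]
Write $\Lambda=\sigma\tR$ with $\sigma\in\mathcal W$. The integral in Proposition \ref{prop:constant} is the integral of the $\iI$-biinvariant function $g\mapsto\psi(\tR,g\tR)$ against $\mu_{\sigma^{-1}}*\mu_{\sigma_\tau}*\mu_\sigma$. The value of this function at an element of $\mathcal W$ is $0$ or some $(u;q)_r$, and is read off from the permutation. Only finitely many strata have given values of $\ell_\pm$. Hence each coefficient of $C(x,y)$ is given by an element of $\ZZ[q^{\pm1},u]$ depending only on $\tau$. By Lemma \ref{lem:rational}, the same is true of the whole polynomial $(1-x)^b(1-y)^bC$. Finally, Proposition \ref{prop:average} says that
\[(1-t)^bZ_R=t^\delta(1-q^{-1})^{-b}(1-x)^b(1-y)^bC(x,y).\qedhere\]
\end{proof}

\section{Split orders and Tesler matrices}\label{sec:split}

In this section we prove Theorem \ref{thm:split}, by evaluating the averages of Proposition \ref{prop:constant} and summing them. Now $V=F^b$ and $\tR=O^b=:L_0$. We number the factors so that $d=(d_1,\ldots,d_b)=(a_b,\ldots,a_1)$ is dominant, that is, weakly decreasing. We take $\epsilon_1>\cdots>\epsilon_b$. Then $\sigma_\tau=\varpi^d$, and $\iI$ consists of the matrices in $\GL_b(O)$ which are upper triangular modulo $\varpi$.

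\subsection{Satake transforms}
Let $U$ and $\overline U$ be the upper and lower unitriangular groups. Define $\alpha(L),\beta(L)\in\ZZ^b$ by $L\in U\varpi^{\alpha(L)}L_0$ and $L\in\overline U\varpi^{\beta(L)}L_0$. With $\rho_i=(b+1)/2-i$ and variables $z=(z_1,\ldots,z_b)$, put
\[\chi(L)=z^{\alpha(L)}q^{-\langle\rho,\alpha(L)\rangle},\qquad\ochi(L)=z^{-\beta(L)}q^{\langle\rho,\beta(L)\rangle}.\]
A {\em kernel} is a $\GL_b(F)$-invariant function $\varphi(L,L')$ such that $\varphi(L_0,\cdot)$ has finite support. Its Satake transform is $\widehat\varphi(z)=\sum_L\varphi(L_0,L)\chi(L)$, and we write $\varphi^*(z)=\widehat\varphi(z^{-1})$. We use these standard facts \cite[Ch.~III, V]{Mac}. The transform is a bijection onto the symmetric Laurent polynomials, and
\begin{equation}\label{eq:satake}
\widehat\varphi=\sum_{\lambda\text{ dominant}}\varphi(L_0,\varpi^\lambda L_0)\,q^{\langle\rho,\lambda\rangle}P_\lambda(z;q^{-1}),
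\end{equation}
where $P_\lambda$ is the Hall--Littlewood polynomial. Moreover
\begin{equation}\label{eq:eigen}
\sum_L\varphi(L,L')\chi(L)=\varphi^*\chi(L'),\qquad\sum_{L'}\varphi(L,L')\ochi(L')=\varphi^*\ochi(L).
\end{equation}

We will also need the identity
\begin{equation}\label{eq:hecke}
\sum_{L'\subset L}(u;q)_{r(L/L')}\prod_iX_i^{\alpha_i(L')-\alpha_i(L)}=\prod_{i=1}^b\frac{1-uq^{b-i}X_i}{1-q^{b-i}X_i}.
\end{equation}
For $u=0$ this counts Hermite normal forms. In general, the $q$-binomial theorem writes $(u;q)_{r(L/L')}$ as the sum of $(-u)^mq^{\binom m2}$ over the lattices $L_1$ with $L'+\varpi L\subset L_1\subset L$, where $m=[L:L_1]$. Summing first over $L'\subset L_1$ gives the denominator, and summing over $L_1$ by Schubert cells gives the numerator. By duality, the same product is the sum of $(u;q)_{r(L''/L)}\prod X_i^{\beta_i(L)-\beta_i(L'')}$ over $L''\supset L$.

\subsection{An orthogonality formula}
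Let $\mathcal M$ be the space of finitely supported $\iI$-invariant functions on lattices, with the pairing $\langle m,m'\rangle=\sum_Lm(L)m'(L)$. Let $m_L\in\mathcal M$ be the uniform probability distribution on the stratum of $L$. We define
\[E(m)=\sum_Lm(L)\chi(L),\qquad\oE(m)=\sum_Lm(L)\ochi(L),\]
and operators
\[A_\lambda m_L=\int_\iI m_{\varpi^\lambda gL}\,dg,\qquad(S_\varphi m)(L)=\sum_{L'}\varphi(L,L')m(L').\]
The operator $A_\lambda$ is convolution with $\mu_{\varpi^\lambda}$. So it is invertible, and its adjoint is $A_{-\lambda}$. Let $S_\varphi^\dagger$ be the adjoint of $S_\varphi$. For dominant $\lambda$,
\begin{equation}\label{eq:ops}
\begin{aligned}
E(A_\lambda m)&=z^\lambda q^{-\langle\rho,\lambda\rangle}E(m),&\qquad E(S_\varphi m)&=\varphi^*E(m),\\
\oE(A_{-\lambda}m)&=z^\lambda q^{-\langle\rho,\lambda\rangle}\oE(m),&\qquad\oE(S^\dagger_\varphi m)&=\varphi^*\oE(m).
\end{aligned}
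\end{equation}
The right column is (\ref{eq:eigen}). For the left, the factorization $\iI=(U\cap\iI)\mathcal T(\overline U\cap\iI)$ shows that $E(m_L)$ is the average of $\chi(gL)$ over $g\in\overline U\cap\iI$. The first formula follows since $\varpi^{-\lambda}(\overline U\cap\iI)\varpi^\lambda\subset\iI$. The second is proved in the same way, with $U$ and $\overline U$ exchanged.

All rational functions below are expanded in nonnegative powers of the $z_i/z_j$ with $i<j$, and of the $z_i^{-1}$. We write $\CT$ for the constant term, and put
\[D=\prod_{i<j}\frac{1-z_i/z_j}{1-q^{-1}z_i/z_j}.\]
The next lemma is a form of the orthogonality of nonsymmetric Hall--Littlewood polynomials; compare \cite{Ion}. We include a proof.

\begin{lemma}\label{lem:orth}
$\langle m,m'\rangle=\CT\big[\,\oE(m)E(m')D\,\big]$.
\end{lemma}

\begin{proof}
First we show that $E$ is injective. Given $m$, choose $\lambda$ with all $\lambda_i-\lambda_{i+1}$ large. For $L$ in the support of $m$, the lattice $\varpi^\lambda L$ then lies in the stratum of $\varpi^{\mu}L_0$, where $\mu=\lambda+\alpha(L)$ is dominant. So $A_\lambda m$ is a combination of the elements $A_\mu m_{L_0}$ with $\mu$ dominant, and $E$ sends these to multiples of distinct monomials. Thus $E(m)=0$ forces $A_\lambda m=0$, and so $m=0$. Similarly $\oE$ is injective.

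The products $\varphi^*z^\lambda$ with $\lambda$ dominant span a ring over which the Laurent polynomials are integral. This ring therefore contains the inverses of the dominant monomials, and hence all Laurent polynomials. By (\ref{eq:ops}) and injectivity, $\mathcal M$ is spanned by the elements $S_\varphi A_\lambda m_{L_0}$, and also by the elements $S^\dagger_\varphi A_{-\lambda}m_{L_0}$. Using the second spanning set, adjointness and (\ref{eq:ops}), we reduce to $m=m_{L_0}$. Using the first, we may take $m'=S_\varphi A_\lambda m_{L_0}$. The left side of the lemma is now $\varphi(L_0,\varpi^\lambda L_0)$. By (\ref{eq:satake}) it remains to see that
\[\CT\big[P_\mu(z^{-1};q^{-1})\,z^\lambda D\big]=\delta_{\lambda\mu}.\]
By the triangularity of $P_\mu$, the left side is $1$ if $\lambda=\mu$, and is $0$ unless $\lambda\le\mu$ in dominance order. On the other hand $P_\lambda$ is a positive multiple of the symmetrization of $z^\lambda/D(z^{-1})$. So the left side is a positive multiple of the integral of $P_\lambda\overline{P_\mu}|D|^2$ over the unit torus. Whether this integral vanishes is symmetric in $\lambda$ and $\mu$.
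\end{proof}

\subsection{Lattices through a vector}
We next sum $\chi\ochi$ over the lattices containing $1=(1,\ldots,1)$. This is a calculation of unramified Rankin--Selberg type, which we carry out by counting.

\begin{lemma}\label{lem:finite}
Let $Q$ be a finite $O$-module, and let $v\in Q$ generate a submodule of length $j$. For independent $x$ and $y$,
\[\sum_{v\in N\subset Q}(x;q)_{r(N)}\,(y;q)_{r(Q/N)}\,y^{\len N}=
\begin{cases}(xy;q)_{r(Q)}&\text{if }j=0,\\ y^j(1-x)\,(qxy;q)_{r(Q)-1}&\text{if }j>0.\end{cases}\]
\end{lemma}

\begin{proof}
Both sides are polynomials, so we may take $x=q^{-A}$ and $y=q^{-B}$ for positive integers $A,B$. The probability that $A$ random elements generate a finite module $N$ is $(x;q)_{r(N)}$. Choose $A+B$ independent uniform elements of $Q^*=\mathrm{Hom}(Q,F/O)$. The summand is the probability that the last $B$ of them have common kernel $N$ and the first $A$ are jointly injective on $N$. So the sum is the probability that the last $B$ kill $v$ and all of them together generate $Q^*$. This settles the case $j=0$.

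Let $j>0$. The last $B$ elements kill $v$ with probability $y^j$. Given this, their images are uniform in a hyperplane of $Q^*/\varpi Q^*$. With probability $1-x$, some of the first $A$ images lie off that hyperplane. Modulo the first which does, the remaining $A+B-1$ images are independent and uniform in a space of dimension $r(Q)-1$. They span it with probability $(qxy;q)_{r(Q)-1}$.
\end{proof}

\begin{proposition}\label{prop:W}
The series $W_b=\sum_{L\ni1}t^{[L:L_0]}\chi(L)\ochi(L)$ converges coefficientwise, and
\[W_b=\frac1{(1-t)^b}\prod_{i<j}\frac{(1-q^{-1}z_i/z_j)^2}{(1-xz_i/z_j)(1-yz_i/z_j)}.\]
\end{proposition}

\begin{proof}
We use induction on $b$, the case $b=1$ being clear. Let $L'=L\cap F^{b-1}$, and let $L''$ be the projection of $L$ to $F^{b-1}$. Put $w_i=z_i/z_b$. Since $\alpha(L)$ and $\beta(L)$ have the same sum,
\begin{equation}\label{eq:chichi}
\chi(L)\ochi(L)=\prod_{i<b}(q^{i-b}w_i)^{\alpha_i(L')-\beta_i(L'')}.
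\end{equation}
The module $Q=L''/L'$ is cyclic, say of length $m$. The lattices with given $L'$ and $L''$ are $L=L'+O\cdot(g,\varpi^{-s})$, with $s\in\ZZ$ and $g$ a generator of $Q$. We have $[L:L_0]=[L':O^{b-1}]+s$. Such a lattice contains $1$ exactly when $1\in L''$, $s\ge0$, and $\varpi^sg$ is the class $v$ of $1$ in $Q$.

Let $j$ be the length of $Ov$. If $j=0$, then $s\ge m$ and $g$ is any generator. If $j>0$, then $s=m-j$ and there are $q^{m-j}$ choices of $g$. So the sum of $t^s$ over these lattices is $(qt)^m/(1-t)$ times
\[1\quad(m=0),\qquad 1-q^{-1}\quad(m>0,\ j=0),\qquad y^j(1-x)\quad(j>0).\]
Since $xy=q^{-1}$, these are the values of the sum in Lemma \ref{lem:finite}, and that sum vanishes when $Q$ is not cyclic. Writing $N=L_1/L'$, we conclude that $(1-t)W_b$ is the sum, over all chains $L'\subset L_1\subset L''$ in $F^{b-1}$ with $1\in L_1$, of the monomial (\ref{eq:chichi}) times
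\[t^{[L':O^{b-1}]}\,(qt)^{[L'':L']}\,y^{[L_1:L']}\,(x;q)_{r(L_1/L')}\,(y;q)_{r(L''/L_1)}.\]
Fix $L_1$ and apply (\ref{eq:hecke}) in rank $b-1$. For the sum over $L'$ we take $u=x$ and $X_i=q^{i-b}w_i/t$. For the sum over $L''$ we use the dual form, with $u=y$ and $X_i=q^{i-b+1}tw_i$. The two sums contribute
\[\prod_{i<b}\frac{1-q^{-1}w_i}{1-yw_i}\qquad\text{and}\qquad\prod_{i<b}\frac{1-q^{-1}w_i}{1-xw_i}.\]
The remaining sum over $L_1$ is $W_{b-1}$. The exponent of $z_b$ bounds $[L'':L']$, so for each coefficient these rearrangements converge absolutely by induction.
\end{proof}

\subsection{The constant term}
\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\varphi$ be the kernel obtained by restricting $\psi$ to the pairs with $[L:L']=\sum d_i$. Let $\Sigma$ be a stratum with monomial lattice $\Lambda$. By Proposition \ref{prop:constant}, Lemma \ref{lem:orth} and (\ref{eq:ops}),
\[\sum_{L\in\Sigma}\psi(L,\gamma L)=|\Sigma|\,\langle m_\Lambda,S_\varphi A_dm_\Lambda\rangle
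=q^{-\langle\rho,d\rangle}\CT\big[\varphi^*z^dD\cdot|\Sigma|\,E(m_\Lambda)\oE(m_\Lambda)\big].\]
Let $\mathcal B$ and $\overline{\mathcal B}$ be the groups of upper and lower triangular elements of $\iI$. For $g\in\iI$, the value $\chi(g\Lambda)$ depends only on $\mathcal Bg$, and $\ochi(g\Lambda)$ only on $\overline{\mathcal B}g$. Since $\iI=\mathcal B\overline{\mathcal B}$, the group $\iI$ acts transitively on pairs of such cosets. So for uniform $g$ the two values are independent, and
\[|\Sigma|\,E(m_\Lambda)\oE(m_\Lambda)=\sum_{L\in\Sigma}\chi(L)\ochi(L).\]

The product $\chi\ochi$ is invariant under all diagonal matrices. Averaging over $v$ with (\ref{eq:weight}), as in Proposition \ref{prop:average}, therefore gives
\[\sum_Lx^{\ell_+(L)}y^{\ell_-(L)}\chi(L)\ochi(L)=\kappa W_b.\]
Only finitely many coefficients of this series enter the constant term. So we may sum over the strata, and obtain $C=\kappa q^{-\langle\rho,d\rangle}\CT[\varphi^*z^dDW_b]$.

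By (\ref{eq:hecke}), $\varphi^*$ is $q^{(b-1)\sum d_i/2}$ times the part of degree $-\sum d_i$ of $\prod(1-u/z_i)/(1-1/z_i)$. By (\ref{eq:delta}),
\[\frac{b-1}2\sum d_i-\langle\rho,d\rangle=\sum(i-1)d_i=\delta.\]
Propositions \ref{prop:average} and \ref{prop:W} now yield
\[(1-t)^bZ_R=(qt)^\delta\CT\Big[z^d\prod_i\frac{1-u/z_i}{1-1/z_i}\prod_{i<j}\omega(z_i/z_j)\Big].\]
Reverse the order of the variables, so that $z^d$ becomes $z^a$. Select the term $z_i^{-k_{ii}}$ from the $i$th factor of the first product; its coefficient is $1$ if $k_{ii}=0$ and $1-u$ otherwise. For $i<j$ select $\omega_{k_{ij}}(z_j/z_i)^{k_{ij}}$ from the second product. The result is constant exactly when $(k_{ij})$ is a Tesler matrix with hook sums $a$. Since $\delta=\sum(b-i)a_i$, this gives (\ref{eq:tesler}).

Orders of the given type exist for all large $q$, so $P_\tau=T_a$ identically.
\end{proof}

\section{Group rings}\label{sec:groups}

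In this section we deduce Theorems \ref{thm:cyclic} and \ref{thm:pp}.

\subsection{Changing coordinates}

\begin{lemma}\label{lem:swap}
Let $1\le a_1\le\cdots\le a_n$, with no entry other than $1$ repeated. For the type $\tau=((1,2),(a_1,1),\ldots,(a_n,1))$ we have $P_\tau=T_{(1,a_1,\ldots,a_n)}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:newton} it suffices to check this on one order of type $\tau$ for each large $q$. Choose distinct $c_0,\ldots,c_n\in k^\times$, and let
\[R=k[[X,Y]]\Big/\Big((Y-X^2)\prod_{i=1}^n(Y^{a_i}-c_iX)\Big).\]
This has type $\tau$ over $k[[X]]$. Each branch is smooth, with uniformizer $X'=Y-c_0X$. So by Weierstrass preparation $R=k[[X']][X]/\prod_{i=0}^n(X-\gamma_i)$, where the $\gamma_i\in k[[X']]$ have valuations $1,a_1,\ldots,a_n$. Those of valuation one have leading coefficients $-1/c_0$ and $1/(c_i-c_0)$, which are distinct. Thus $R$ is nondegenerate and split over $k[[X']]$. Since $Z_R$ depends only on the ring $R$, Theorem \ref{thm:split} applies.
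\end{proof}

\subsection{$G=C_{p^n}$}
\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Let $g$ generate $C_{p^n}$ and put $Y=g-1-p^2$. In terms of cyclotomic polynomials,
\[O[C_{p^n}]=O[Y]\Big/\Big((Y+p^2)\prod_{i=1}^n\Phi_{p^i}(1+p^2+Y)\Big).\]
The $i$th factor of the product is congruent modulo $p^2$ to $\Phi_{p^i}(1+Y)$, and so is Eisenstein of degree $p^i-p^{i-1}$. These degrees are distinct, also for $p=2$. So the order is nondegenerate of the type in Lemma \ref{lem:swap}, with $a_i=p^i-p^{i-1}$.
\end{proof}

\subsection{$G=C_p\times C_p$}
Let $R=O[C_p\times C_p]$. We prove Theorem \ref{thm:pp} by comparing $R$ with the union of $p+1$ lines,
\[B=k[[X,Y]]/(X^pY-XY^p).\]
Use the coordinates $X'=X+Y^2$ and $Y'=Y+X^2$ to present $B$ as a quotient of $k[[X']][Y']$. The line $Y=0$ then has $(e,d)=(1,2)$, and the line $X=0$ has $(e,d)=(2,1)$. The line $Y=cX$, for $c\in\FF_p^\times$, has $(e,d)=(1,1)$, and on it $Y'/X'$ has constant term $c$. Since the last hook sum is irrelevant, Lemma \ref{lem:swap} shows that $Z_B$ is the series $Z$ of Theorem \ref{thm:pp}. Thus $Z_0$ counts the ideals of $B$, and $\Pi$ counts the principal ones. The series $Z_1$ counts all ideals with the weight $(q^r-1)/(q-1)$, where $r$ is the number of generators.

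We recall two facts about a local Gorenstein order $S$ which is not a discrete valuation ring \cite{Bass}. The duality $L\mapsto(S:L)$ on $S$-lattices in the total quotient ring gives $Z_S(t,0)=\sum_{L\ni1}t^{[L:S]}$. The unique minimal overmodule $S^+=(S:\mm_S)$ of $S$ is a ring, and each $S$-lattice is either free or an $S^+$-module, but not both. These facts apply to $R$ and to $B$.

\subsubsection*{The two rings agree modulo a conductor}
We have $O[\mu_p]=O[\pi]$ with $\pi^{p-1}=-p$. The rings $O[C_p]$ and $O[X]/(X^p+pX)$ are both the fibre product of $O$ and $O[\pi]$ over $k$. Hence
\[R=O[X,Y]/(X^p+pX,\,Y^p+pY).\]
Its normalization is $\tA\times O$, where $\tA=O[\pi]^{p+1}$. The map to $O$ is the augmentation. The maps to $O[\pi]$ send $(X,Y)$ to $(0,\pi)$ and to $(\pi,c\pi)$, where $c$ runs over the Teichm\"uller lifts of $\FF_p$. Let $A$ be the image of $R$ in $\tA$, and let $\fa=XA+YA$. The kernel of $R\to A$ is spanned by the sum of the group elements, which is $(0,p^2)$. So $A/\fa=O/p^2$, and
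\[R=A\times_{O/p^2}O,\qquad R^+=A\times_kO.\]
The same formulas for $X$ and $Y$ embed $B$ in $\tB=k[[\pi]]^{p+1}$.

The monomials of degree $m$ in $X,Y$ span $\pi^m\tA/\pi^{m+1}\tA\cong k^{p+1}$ when $m\ge p$. When $m=p-1$ they span the hyperplane where the coordinates sum to zero, because $\sum_{c\in\FF_p}c^j$ is $0$ for $0\le j<p-1$ and $-1$ for $j=p-1$. The element $p=-\pi^{p-1}(1,\ldots,1)$ is not in this hyperplane. Hence $A\supset\pi^{p-1}\tA$. The same computation shows that $B^+=B+\pi^{p-1}\tB$. Now identify
\begin{equation}\label{eq:trunc}
\tA/\pi^{p-1}=(k[\pi]/\pi^{p-1})^{p+1}=\tB/\pi^{p-1}.
\end{equation}
The images of $A$ and $B^+$ coincide, both being generated by $X$ and $Y$.

Call an $A$-lattice $L$ {\em normalized} if $\tA L=\tA$. It then satisfies $\mm_AL\supset\pi^{p-1}\tA$, and similarly for $B^+$. So (\ref{eq:trunc}) matches the normalized lattices over $A$ and $B^+$, together with their maximal submodules. In particular it matches $\pi^{-1}\fa$ with $\pi^{-1}\mm_B$, both being generated by $X/\pi$ and $Y/\pi$.

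\subsubsection*{Free lattices}
Normalize additive Haar measure on the total quotient rings of $A$ and $B$ so that $A^\times$ and $(B^+)^\times$ have volume $q$. Then $B^\times$ has volume one. For a lattice $M$ put $\Pi(M)=\int_M(qt)^{\ord g}\,dg$. If $M$ is a $B$-lattice, then writing $L=g^{-1}B$ shows that
\begin{equation}\label{eq:free}
\Pi(M)=\sum_{L\text{ free},\ 1\in ML}t^{[L:B]}.
\end{equation}
So $\Pi(B)=\Pi$ and $\Pi(\mm_B)=\Pi-1$. The distribution of $\ord g$ on a residue class modulo $\pi^{p-1}$ is the same on both sides of (\ref{eq:trunc}). Hence $\Pi(\fa)=\Pi-1$ and $\Pi(A)=\Pi(B^+)=:\Pi^+$.

The free $R$-lattices contribute to $Z_R(t,0)$ the integral $\Pi_R$ of $(qt)^{\ord}$ over $R$, where $R^\times$ has volume one. This measure projects to $q^{-1}$ times our measure on $A$. Let $(g,c)\in R$. If $g\in\mm_A\setminus\fa$, then $c$ has valuation one. If $g\in\fa$, then $c$ is uniform in $p^2O$, and the mean of $(qt)^{\ord c}$ is $(qt)^2(1-q^{-1})/(1-t)$. Therefore
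\begin{equation}\label{eq:PiR}
\Pi_R=1+t\big(\Pi^+-q-(\Pi-1)\big)+\frac{(q-1)t^2}{1-t}(\Pi-1).
\end{equation}

\subsubsection*{The other lattices}
We describe the $R^+$-lattices by gluing, as in Reiner's treatment of fibre products \cite{Rei}. Such a lattice $L'$ is determined by its projection $L$, which is an $A$-lattice, by its intersection $p^sO$ with the factor $F$, and by a linear map
\[\eta:L/\mm_AL\to p^{s-1}O/p^sO.\]
Namely $L'=\{(v,c)\,|\,v\in L,\ c\equiv\eta(v)\}$, and $[L':R]=[L:A]+2-s$. The lattice $L'$ contains $1$ exactly when $1\in L$ and either $s=1$ and $\eta(1)=1$, or $s\le0$ and $\eta(1)=0$.

Let $H_0$ be the sum of $t^{[L:A]}$ over the $A$-lattices $L\ni1$. Let $H_1$ and $H_2$ be the sums of $t^{[L:A]}$ over the pairs of $A$-lattices $L_1\subset L$ with $[L:L_1]=1$, subject to $1\in L$ and to $1\in L_1$ respectively. Sorting the maps $\eta$ by their kernels gives
\begin{equation}\label{eq:ZR}
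Z_R(t,0)=\Pi_R+t(H_1-H_2)+\frac{t^2}{1-t}\big(H_0+(q-1)H_2\big).
\end{equation}

The sums $H_i$ are unchanged if $A$ is replaced by $B^+$. To see this, translate each lattice or pair by the unique $\pi^m$, $m\in\ZZ^{p+1}$, which makes $L$ normalized. The condition on $1$ becomes the same condition on $\pi^m$. Units of $\tA$ permute the normalized lattices and preserve $[L:A]$, so we may replace $\pi^m$ by its product with a random unit. The resulting probability depends only on $m$ and on the images of the lattices in (\ref{eq:trunc}).

The $B^+$-lattices are the $B$-lattices which are not free. By (\ref{eq:dual}), a $B$-lattice with $r$ generators has $(q^r-1)/(q-1)$ maximal submodules, and as many minimal overmodules. So the sum of $t^{[L:B]}$ over all pairs of $B$-lattices with $[L:L_1]=1$ is $Z_1$ under the condition $1\in L$, and $tZ_1$ under the condition $1\in L_1$. We must remove the pairs with $L$ free and $L_1=\mm_BL$, and the pairs with $L_1$ free and $L=B^+L_1$. No pair is of both kinds, as $\mm_B$ is not principal. Using (\ref{eq:free}) and $[L:B]=[L:B^+]+1$, we get
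\[tH_0=Z_0-\Pi,\qquad tH_1=Z_1-\Pi-t\Pi^+,\qquad tH_2=tZ_1-(\Pi-1)-t\Pi.\]
Substitute these and (\ref{eq:PiR}) into (\ref{eq:ZR}). The terms in $\Pi^+$ cancel, as do the terms free of $Z_0$, $Z_1$ and $\Pi$. What remains is
\[(1-t)Z_R(t,0)=(1-2t+qt^2)Z_1+tZ_0-qt\Pi.\]
This proves Theorem \ref{thm:pp}.\qed

\section{Examples}

In this section we write out the first cases. We set $u=0$ and abbreviate $T_a=T_a(q,t,0)$. With two hook sums, (\ref{eq:tesler}) reads
\[Q_m:=T_{(m,1)}=(qt)^m\sum_{j=0}^m\omega_j=1+(qt^2-t)\frac{1-(qt^2)^m}{1-qt^2}.\]
When the first hook sum is $1$, the first row of a Tesler matrix has a single nonzero entry. Deleting that row gives, for $a=(a_1,\ldots,a_n)$,
\[T_{(1,a)}=(qt)^nT_a+(1-t)(1-qt)\sum_{j=1}^n(qt)^{j-1}\,T_{(a_1,\ldots,a_j+1,\ldots,a_n)}.\]

\begin{example}
For $C_p$ the numerator is $Q_1=1-t+qt^2$. At $q=p$ and $t=p^{-s}$ this is Solomon's factor $1-p^{-s}+p^{1-2s}$.
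\end{example}

\begin{example}
For $C_{p^2}$, the case treated by Reiner, the numerator is
\[qt\,Q_1Q_{p-1}+(1-t)(1-qt)\,Q_p.\]
For $\ZZ_2[C_4]$ this is $1-2t+3t^2+6t^4-8t^5+8t^6$.
\end{example}

\begin{example}
Take $p=q=2$ in Theorem \ref{thm:pp}. Then $(1-t)^3Z_0$ is the polynomial just written, and
\begin{align*}
(1-t)^3Z_1&=1+3t^2+6t^3+6t^4+8t^6,\\
(1-t)^3\Pi&=1-3t+3t^2-t^3+6t^4-12t^5+8t^6.
\end{align*}
Hence
\[Z_{\ZZ_2[C_2\times C_2]}(t,0)=\frac{1-3t+9t^2-3t^3+2t^4-6t^5+36t^6-24t^7+16t^8}{(1-t)^4}.\]
The series begins $1+t+7t^2+23t^3$, which can be checked by hand. The projectivized tangent cone consists of four of the seven points of $\mathbb P^2(\FF_2)$. There are seven quotients of length two, and seven of length three whose maximal ideal has square zero. Each of the four points supports four uniserial quotients of length three.
\end{example}

\begin{remark}
The weights $\omega_m$ are symmetric in $x$ and $y$. So $(qt^2)^{-\delta/2}T_a$, with $\delta=\sum(b-i)a_i$, is invariant under $t\mapsto1/(qt)$. This is the functional equation of Bushnell and Reiner \cite{BR2}, which in Theorem \ref{thm:cyclic} holds for each Tesler matrix separately.
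\end{remark}

\begin{thebibliography}{GHX}

\bibitem[Ba]{Bass} H. Bass, {\em On the ubiquity of Gorenstein rings}, Math. Z. 82 (1963).

\bibitem[BR1]{BR} C. Bushnell and I. Reiner, {\em Zeta functions of arithmetic orders and Solomon's conjectures}, Math. Z. 173 (1980).

\bibitem[BR2]{BR2} C. Bushnell and I. Reiner, {\em Solomon's conjectures and the local functional equation for zeta functions of orders}, Bull. Amer. Math. Soc. 2 (1980).

\bibitem[GHX]{GHX} A. Garsia, J. Haglund, and G. Xin, {\em Constant term methods in the theory of Tesler matrices and Macdonald polynomial operators}, Ann. Comb. 18 (2014).

\bibitem[GN]{GN} E. Gorsky and A. Negu\c{t}, {\em Refined knot invariants and Hilbert schemes}, J. Math. Pures Appl. 104 (2015).

\bibitem[Ha]{Hag} J. Haglund, {\em A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants}, Adv. Math. 227 (2011).

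\bibitem[Io]{Ion} B. Ion, {\em Nonsymmetric Macdonald polynomials and matrix coefficients for unramified principal series}, Adv. Math. 201 (2006).

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, {\em On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[JZ]{JZ} H. Jacquet and D. Zagier, {\em Eisenstein series and the Selberg trace formula II}, Trans. Amer. Math. Soc. 300 (1987).

\bibitem[KT]{KT} O. Kivinen and C.-C. Tsai, {\em Shalika germs for tamely ramified elements in $GL_n$}, arXiv:2209.02509.

\bibitem[Ly]{Lyn} S. B. Lynch, {\em Explicit formulas for Solomon zeta functions over arithmetic orders}, arXiv:2607.12302.

\bibitem[Ma]{Mac} I. G. Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.

\bibitem[O1]{O1} A. Oblomkov, {\em Cabling and equisingularity for lattice counts on plane curve singularities}, arXiv:2611.39280.

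\bibitem[O2]{O2} A. Oblomkov, {\em Motivic polynomiality and elliptic Hall operators for plane branches}, arXiv:2612.10126.

\bibitem[ORS]{ORS} A. Oblomkov, J. Rasmussen, and V. Shende, {\em The Hilbert scheme of a plane curve singularity and the HOMFLY homology of its link}, with an appendix by E. Gorsky, Geom. Topol. 22 (2018).

\bibitem[Pi]{Pi} J. Piontkowski, {\em Topology of the compactified Jacobians of singular curves}, Math. Z. 255 (2007).

\bibitem[Re]{Rei} I. Reiner, {\em Zeta functions of integral representations}, Comm. Algebra 8 (1980).

\bibitem[So]{Sol} L. Solomon, {\em Zeta functions and integral representation theory}, Adv. Math. 26 (1977).

\bibitem[Ta]{Tak} Y. Takegahara, {\em Zeta functions of integral group rings of abelian $(p,p)$-groups}, Comm. Algebra 15 (1987).

\bibitem[Wi]{Wit} C. Wittmann, {\em Zeta functions of integral representations of cyclic $p$-groups}, J. Algebra 274 (2004).

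\bibitem[Yu]{Yun} Z. Yun, {\em Orbital integrals and Dedekind zeta functions}, in The legacy of Srinivasa Ramanujan, Ramanujan Math. Soc., 2013.

\end{thebibliography}

\end{document}
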